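\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}

\title[Monodromy representations without triangulations]{Monodromy representations of completed coverings without triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aaltonen characterized the completed coverings between PL manifolds that have a monodromy representation, and those that have a locally compact one. We give a short proof of both characterizations, valid for all topological manifolds. A homeomorphism of the target stretches a small neighbourhood until it contains the base point, and the local monodromy groups become point stabilizers. We need no triangulation, no path metric and no lifting of paths through the branch set.
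\end{abstract}

\maketitle

\section{Introduction}

Every covering $f\colon X\to Z$ of manifolds fits into a triangle
\[
\xymatrix{& Y \ar[ld]_p \ar[rd]^q &\\ X \ar[rr]^f & & Z}
\]
in which $q$ is the quotient by the monodromy group of $f$ and $p$ is the quotient by a subgroup. Berstein and Edmonds \cite{BE} built such a triangle for discrete open maps of compact manifolds. They formed it away from the branch values and completed it in the sense of Fox \cite{F}. The completed maps are again orbit maps, by a theorem of Edmonds \cite{E} on coverings of finite degree.

In infinite degree the completion of a normal covering need not be discrete \cite[Ex.~10.6]{M}, and the construction can fail. Aaltonen \cite{A} found exactly when it succeeds over a PL manifold. Her condition is that the map be \emph{stably completed} (spelled ``stabily'' in \cite{A}). Roughly, the monodromy of the loops near any given point must eventually stop shrinking; see Definition~\ref{def:stable}. We give a short proof of her results and remove the PL hypothesis. Throughout, manifolds are topological.

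The first three statements concern normal coverings. They correspond to Theorems 1.1--1.3 of \cite{A}, where the second and third are proved for PL manifolds.

\begin{Thm}\label{thm:orbit}
Let $q\colon Y\to Z$ be a completed normal covering of a manifold. Then $q$ is an orbit map exactly when it is discrete.
\end{Thm}

\begin{Thm}\label{thm:stable}
Let $q\colon Y\to Z$ be a completed normal covering of a manifold. Then $q$ is discrete exactly when it is stably completed.
\end{Thm}

\begin{Thm}\label{thm:lc}
For a discrete completed normal covering $q\colon Y\to Z$ of a manifold, local compactness of $Y$ is equivalent to locally finite multiplicity of $q$.
\end{Thm}

\noindent\textbf{Existence of monodromy representations.}
Let $f\colon X\to Z$ be a completed covering between manifolds, with monodromy group $G$. A \emph{monodromy representation} $(Y,p,q)$ of $f$ consists of a locally connected Hausdorff $G$-space $Y$ and completed coverings $p\colon Y\to X$ and $q=f\circ p$, such that $q$ is the orbit map of $G$ and $p$ is the orbit map of a subgroup. It is \emph{locally compact} if $Y$ is. The main results, proved for PL manifolds in \cite[Thms.~1.9 and 1.11]{A}, are the following.

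\begin{Thm}\label{thm:main}
Let $f\colon X\to Z$ be a completed covering between manifolds. A monodromy representation of $f$ exists if and only if $f$ is stably completed.
\end{Thm}

\begin{Thm}\label{thm:mainlc}
Let $f\colon X\to Z$ be a completed covering between manifolds. A locally compact monodromy representation of $f$ exists if and only if $f$ is stably completed and every point of $Z$ has a finite local monodromy group.
\end{Thm}

We also recover \cite[Thms.~1.5--1.7]{A}. Here $B_f$ is the set of points at which $f$ is not a local homeomorphism.

\begin{Cor}\label{cor:reg}
In a monodromy representation $(Y,p,q)$ of $f$, the three maps are discrete and stably completed, and the sets $f(B_f)$, $p(B_p)$, $q(B_q)$ are closed.
\end{Cor}

The proof in \cite{A} uses a triangulation twice. First, stability at $z$ is defined by neighbourhoods of $z$ that contain a fixed base point. To produce them, a simply connected tube is attached to a star of $z$ by means of regular neighbourhoods, and loops are analysed with van Kampen's theorem. We instead take the image of a small neighbourhood under a homeomorphism (Lemma~\ref{lem:push}). Second, local compactness is obtained in \cite{A} by lifting paths through the branch set, by induction on a local index, and then pulling back a polyhedral metric. We instead use that the orbit map of a finite group is proper. The resulting metrization theorem \cite[Thm.~1.8]{A} is thus not needed. We reprove neither it nor \cite[Thm.~1.4]{A}.

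Several ingredients are known, and we claim no novelty for Sections \ref{sec:prelim}, \ref{sec:spreads} and \ref{sec:orbit}. The plan of comparing stability with uniform discreteness is Aaltonen's, and our use of Baire's theorem is a form of her diagonal argument. The description of a fibre as an inverse limit is due to Montesinos \cite{M}. Brunswic \cite{Br} has developed a Galois theory of Fox's coverings over more general spaces, including descriptions of the fibres and conditions for the deck group to be transitive on them. For proper maps, Aaltonen and Pankka \cite{AP} define local monodromy by point stabilizers. The homeomorphism in Lemma~\ref{lem:push} comes from the usual proof that manifolds are homogeneous \cite[\S4]{Mi}. Beyond general topology and classical covering theory, the only result we use without proof is the existence of Fox's completion.

Sections \ref{sec:prelim} and \ref{sec:spreads} set up coverings and their completions. Theorems \ref{thm:orbit}, \ref{thm:stable} and \ref{thm:main} and Corollary~\ref{cor:reg} are proved in Section~\ref{sec:exist}, and Theorems \ref{thm:lc} and \ref{thm:mainlc} in Section~\ref{sec:lc}.

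\section{Preliminaries}\label{sec:prelim}

Manifolds are connected, Hausdorff, second countable and without boundary. Coverings have connected total spaces. A \emph{domain} is a nonempty connected open set, and $\NN(z)$ is the family of domains containing $z$. A map is \emph{discrete} if its fibres are discrete. It has \emph{locally finite multiplicity} if every point has a neighbourhood that meets each fibre in a finite set. An \emph{orbit map} is a continuous open surjection whose fibres are the orbits of a group of homeomorphisms. The \emph{deck group} $\T(q)$ consists of the homeomorphisms $\tau$ with $q\circ\tau=q$.

\subsection{Normal coverings and monodromy}\label{sec:cov}
For the following facts see \cite[\S1.3]{H}. Let $g\colon (X',x_0)\to (Z',z_0)$ be a covering of manifolds, and let $N_g$ be the kernel of the action of $\pi_1(Z',z_0)$ on $g^{-1}(z_0)$. It is the largest normal subgroup of $\pi_1(Z',z_0)$ contained in $g_*\pi_1(X',x_0)$. The \emph{monodromy group} of $g$ is the countable group $\pi_1(Z',z_0)/N_g$.

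The covering $g$ is normal if and only if $\T(g)$ is transitive on one fibre, and then $\T(g)$ acts freely and transitively on every fibre. In this case $N_g=g_*\pi_1(X',x_0)$. We then identify the monodromy group with $\T(g)$, by letting a loop send $x_0$ to the endpoint of its lift from $x_0$.

For arbitrary $g$, the normal covering $q'\colon Y'\to Z'$ with $N_{q'}=N_g$ factors as $q'=g\circ p'$, where $p'\colon Y'\to X'$ is a normal covering.

\subsection{Large sets}\label{sec:large}
An open subset $A$ of a locally connected space is \emph{large} if $A\cap U$ is a domain for every domain $U$. In other words, $A$ is dense and its complement does not separate locally. It suffices to test a basis of domains. Indeed, if $A$ is dense and $A\cap U$ splits into two nonempty open sets, then their closures meet at a point of $U$, and every neighbourhood of that point in $U$ has disconnected intersection with $A$. Hence the preimage of a large set under a covering is large. Directly from the definition, the intersection of two large sets is large, and so is a large subset of a large set.

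\section{Spreads and their completions}\label{sec:spreads}

\subsection{Spreads}\label{sec:chains}
Let $Y$ be a locally connected Hausdorff space and $Z$ a manifold. A continuous map $q\colon Y\to Z$ is a \emph{spread} if the components of the sets $q^{-1}(U)$, for $U\subset Z$ a domain, form a basis of $Y$.

Let $U_1\supset U_2\supset\cdots$ be a neighbourhood basis of domains at $z$. A \emph{chain} over $z$ is a sequence $D_1\supset D_2\supset\cdots$ in which $D_n$ is a component of $q^{-1}(U_n)$. The spread is \emph{complete} if every chain has nonempty intersection. This agrees with Fox's definition, since a chain amounts to a nested choice of components over all of $\NN(z)$.

In a complete spread the intersection of a chain is a single point of $q^{-1}(z)$, and the chain is a neighbourhood basis at that point. So, for fixed $(U_n)$, the fibre $q^{-1}(z)$ is homeomorphic to the space of chains. This is a closed subset of a countable product of discrete spaces. Hence \emph{the fibres of a complete spread are completely metrizable}.

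\subsection{Completed coverings}

\begin{Def}
A complete spread $q\colon Y\to Z$ is a \emph{completed covering} if it restricts to a covering $q'\colon Y'\to Z'$ between large subsets of $Y$ and $Z$. We call $q'$ a \emph{regular part} of $q$, and its monodromy group the \emph{monodromy group} of $q$. If some regular part is normal, $q$ is a \emph{completed normal covering}.
\end{Def}

By Section~\ref{sec:large}, the restriction of a regular part over a smaller large set is again a regular part.

\begin{Lem}\label{lem:basic}
Let $q\colon Y\to Z$ be a completed covering with regular part $q'\colon Y'\to Z'$, and let $U\subset Z$ be a domain.
\begin{itemize}
\item[(a)] We have $Y'=q^{-1}(Z')$, and $D\mapsto D\cap Y'$ is a bijection from the components of $q^{-1}(U)$ to those of $q^{-1}(U\cap Z')$.
\item[(b)] Every component of $q^{-1}(U)$ is mapped onto $U$. In particular $q$ is an open surjection.
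\item[(c)] Restriction is an isomorphism $\T(q)\to\T(q')$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) The sets $D\cap Y'$ are disjoint, nonempty, connected and open in $Y'$. So they are the components of their union $(q')^{-1}(U\cap Z')$. If $U\subset Z'$ is evenly covered, then $D\cap Y'$ is the image of a section $s\colon U\to Y'$. The map $s\circ q$ is the identity on this dense subset of $D$, hence on $D$. Thus $D\subset Y'$.

(b) A component $D$ has dense image in $U$, because $D\cap Y'$ covers the connected manifold $U\cap Z'$. This holds for every domain. So over any $z\in U$ we can choose inductively a chain with $D_1=D$. Its intersection is a point of $D$ over $z$.

(c) Restriction is defined by (a) and injective by density. By (a), any $\tau\in\T(q')$ permutes the components over each domain, and it respects their inclusions. It therefore permutes the chains over each point. This defines a bijection of $Y$ that extends $\tau$, preserves fibres and permutes the basic open sets.
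\end{proof}

\begin{Thm}[Fox {\cite[\S2]{F}}; see also \cite{M}]\label{thm:fox}
Every covering of a large subset of a manifold $Z$ is a regular part of a completed covering of $Z$.
\end{Thm}

Fox's construction gives a complete spread on a locally connected $T_1$ space $Y$ in which $Y'$ meets every domain in a nonempty connected set. The space $Y$ is Hausdorff, since distinct points of a fibre lie in distinct components over a small domain. The set $Y'$ is open by the proof of Lemma~\ref{lem:basic}(a).

\begin{Lem}\label{lem:norm}
Let $f\colon X\to Z$ be a completed covering between manifolds, with regular part $g\colon X'\to Z'$. There are completed normal coverings $p\colon Y\to X$ and $q=f\circ p$ such that $q$ has a regular part $q'$ over $Z'$ with $N_{q'}=N_g$. In particular $\T(q)$ is the monodromy group of $f$, and $\T(p)\subset\T(q)$.
\end{Lem}

\begin{proof}
Take $q'=g\circ p'$ as in Section~\ref{sec:cov}, and complete $p'$ to $p\colon Y\to X$ by Theorem~\ref{thm:fox}. It remains to see that $q=f\circ p$ is a complete spread. The components of $q^{-1}(U)$ are the components of the sets $p^{-1}(E)$, where $E$ is a component of $f^{-1}(U)$. The sets $E$ form a basis of $X$, so $q$ is a spread. A chain $(D_n)$ for $q$ lies over a chain $(E_n)$ for $f$, which is a neighbourhood basis at a point of $X$. Thus $(D_n)$ is a chain for $p$, and its intersection is nonempty.
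\end{proof}

We call $(Y,p,q)$ the \emph{normalization} of $f$ over $Z'$.

For a completed covering $q$, call $U\in\NN(z)$ an \emph{isolating neighbourhood} of $z$ if each component $D$ of $q^{-1}(U)$ contains only one point over $z$. Every $V\in\NN(z)$ with $V\subset U$ is then isolating as well, and
\begin{equation}\label{eq:conn}
D\cap q^{-1}(V)\ \text{ is connected}.
\end{equation}
Indeed, by Lemma~\ref{lem:basic}(b), each component of this set contains the unique point of $D$ over $z$.

\section{Existence of monodromy representations}\label{sec:exist}

In Sections \ref{sec:orbit} and \ref{sec:stable}, $q\colon Y\to Z$ is a completed normal covering with regular part $q'\colon Y'\to Z'$, and $G=\T(q)=\T(q')$. Any regular part may be used. All of them are normal, since any two have the same deck group and a fibre in common.

\subsection{Discreteness and orbit maps}\label{sec:orbit}
For a domain $U$, every component of $q^{-1}(U)$ meets the fibre over a given point of $U\cap Z'$. Hence
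\begin{equation}\label{eq:trans}
G\ \text{ is transitive on the components of } q^{-1}(U).
\end{equation}

\begin{Prop}\label{prop:fibre}
For $z\in Z$ the following are equivalent:
\begin{itemize}
\item[(a)] $G$ is transitive on $q^{-1}(z)$;
\item[(b)] $q^{-1}(z)$ is discrete;
\item[(c)] $z$ has an isolating neighbourhood.
\end{itemize}
\end{Prop}

\begin{proof}
Under (a) the fibre is countable, nonempty and completely metrizable. By Baire's theorem it has an isolated point, and transitivity gives (b). Under (b), some component over some $U\in\NN(z)$ contains only one point of the fibre, because $q$ is a spread. By \eqref{eq:trans} all components over $U$ do, which is (c). Finally, (c) and \eqref{eq:trans} give (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
A group whose orbits are the fibres of $q$ is a subgroup of $G$. Since $q$ is an open surjection, it is therefore an orbit map exactly when $G$ is transitive on every fibre. Apply Proposition~\ref{prop:fibre}.
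\end{proof}

\subsection{Discreteness and stability}\label{sec:stable}
The following definition is that of \cite{A}, without the PL hypothesis.

\begin{Def}\label{def:stable}
Let $g$ be a regular part, over $Z'$, of a completed covering $f\colon X\to Z$, and let $z_0\in Z'$. For a domain $U\ni z_0$ put
\[
G_U=\operatorname{Im}\bigl(\pi_1(U\cap Z',z_0)\to\pi_1(Z',z_0)/N_g\bigr).
\]
A domain $U$ containing $z$ and $z_0$ is a \emph{stable neighbourhood} of $z$ if $G_V=G_U$ for every domain $V$ with $z,z_0\in V\subset U$. In this case $G_U$ is a \emph{local monodromy group} of $f$ at $z$. The map $f$ is \emph{stably completed} if, for some choice of $g$ and $z_0$, every point of $Z$ has a stable neighbourhood.
\end{Def}

Fix any $z_0\in Z'$. The next lemma shows that nothing is lost by requiring neighbourhoods to contain it.

\begin{Lem}\label{lem:push}
Let $W\subset U$ belong to $\NN(z)$, and suppose $z_0\in U$. There are a domain $V$ with $z,z_0\in V\subset U$ and a homeomorphism $q^{-1}(W)\to q^{-1}(V)$ that fixes $q^{-1}(z)$ pointwise.
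\end{Lem}

\begin{proof}
We may assume $z_0\notin W$. Join $z_0$ to a point $z_1\in W$ by a path in $U\cap Z'$. By stopping early, we may assume that the path misses $z$. Let $\Omega$ be the component of $(U\cap Z')\setminus\{z\}$ that contains it.

Let $B\subset\Omega$ be an open set homeomorphic to $\R^n$, and let $h$ be a homeomorphism of $Z$ with compact support in $B$. Over $B$ the map $q$ is a projection $B\times F\to B$ with $F$ discrete. Extending $h\times\mathrm{id}_F$ by the identity gives a homeomorphism $\tilde h$ of $Y$ with $q\circ\tilde h=h\circ q$.

Such maps $h$ take any point of $B$ to any other. So the group they generate, as $B$ varies, has open orbits in $\Omega$, and hence is transitive on $\Omega$. Composing finitely many of them and their lifts, we get homeomorphisms $h$ and $\tilde h$ with
\[
h(z_1)=z_0,\qquad q\circ\tilde h=h\circ q,
\]
which are the identity outside $\Omega$ and $q^{-1}(\Omega)$ respectively. Take $V=h(W)$ and restrict $\tilde h$.
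\end{proof}

\begin{Prop}\label{prop:key}
A domain $U$ containing $z$ and $z_0$ is a stable neighbourhood of $z$ for $q$ if and only if it is an isolating neighbourhood of $z$. In that case $G_U$ is the stabilizer in $G$ of a point over $z$.
\end{Prop}

\begin{proof}
Fix $y_0$ over $z_0$, and so identify $G$ with $\pi_1(Z',z_0)/N_{q'}$. For a domain $V\ni z_0$ let $D_V$ be the component of $q^{-1}(V)$ containing $y_0$. By Lemma~\ref{lem:basic}(a), lifts from $y_0$ of loops in $V\cap Z'$ end precisely at the points of $D_V\cap q^{-1}(z_0)$. Thus
\[
G_V=\{\tau\in G:\tau y_0\in D_V\}=\{\tau\in G:\tau D_V=D_V\}.
\]
Let $z,z_0\in V\subset U$. Every component of $q^{-1}(V)$ meets the orbit $Gy_0=q^{-1}(z_0)$, so
\begin{equation}\label{eq:dict}
G_V=G_U\iff D_U\cap q^{-1}(V)\ \text{ is connected}.
\end{equation}

If $U$ is isolating, it is stable by \eqref{eq:conn} and \eqref{eq:dict}. Moreover, $\tau D_U=D_U$ holds exactly when $\tau$ fixes the unique point of $D_U$ over $z$.

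If $U$ is not isolating, then by \eqref{eq:trans} the component $D_U$ contains two points over $z$. They lie in different components of $q^{-1}(W)$ for some $W\in\NN(z)$ with $W\subset U$. By Lemma~\ref{lem:push} they lie in different components of $q^{-1}(V)$ for some domain $V$ with $z,z_0\in V\subset U$. So $G_V\ne G_U$ by \eqref{eq:dict}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Proposition~\ref{prop:fibre}, $q$ is discrete if and only if every point has an isolating neighbourhood. By Lemma~\ref{lem:push} with $U=Z$, a point that has one also has one containing $z_0$. By Proposition~\ref{prop:key}, these are exactly its stable neighbourhoods.
\end{proof}

Note that this equivalence holds for every choice of $q'$ and $z_0$.

\subsection{Monodromy representations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $f$ is stably completed, with regular part $g$ over $Z'$. Let $(Y,p,q)$ be the normalization over $Z'$. Since $N_{q'}=N_g$, the maps $q$ and $f$ have the same groups $G_U$. So $q$ is discrete by Theorem~\ref{thm:stable}. Each fibre of $p$ lies in a fibre of $q$, so $p$ is discrete too. By Theorem~\ref{thm:orbit} they are the orbit maps of $\T(p)\subset\T(q)$. Hence $(Y,p,q)$ is a monodromy representation.

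Conversely, let $(Y,p,q)$ be any monodromy representation of $f$. Intersecting two large sets, choose regular parts $g\colon X'\to Z'$ of $f$ and $q'\colon Y'\to Z'$ of $q$ over the same $Z'$. Since $q$ is an orbit map, $q'$ is normal. By Theorems \ref{thm:orbit} and \ref{thm:stable}, every point has a stable neighbourhood for $q$. Now $q'=g\circ p|_{Y'}$, so the normal subgroup $N_{q'}=q'_*\pi_1(Y')$ lies in $g_*\pi_1(X')$, and hence in $N_g$. Therefore the quotient map
\begin{equation}\label{eq:quot}
\pi_1(Z',z_0)/N_{q'}\to\pi_1(Z',z_0)/N_g
\end{equation}
carries each group $G_U$ of $q$ onto the group $G_U$ of $f$. Thus stable neighbourhoods for $q$ are stable for $f$.
\end{proof}

\begin{Rem}
The choices in Definition~\ref{def:stable} do not matter for $f$ either. Let $q$ come from the normalization over $Z'$. The regular parts of $f$ and $q$ over any large $Z''\subset Z'$ still have the same monodromy kernel, at any base point. For all these choices, stability of $f$ is therefore equivalent to discreteness of the single map $q$, and the local monodromy groups are point stabilizers in $\T(q)$. Two arbitrary choices of $Z'$ are compared through their intersection.
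\end{Rem}

\begin{proof}[Proof of Corollary~\ref{cor:reg}]
Being orbit maps, $p$ and $q$ are completed normal coverings. They are discrete and stably completed by Theorems \ref{thm:orbit} and \ref{thm:stable}, and they have isolating neighbourhoods at all points. The map $f$ is stably completed by Theorem~\ref{thm:main}. By Lemma~\ref{lem:basic}(b), each component of $f^{-1}(U)$ is the image under $p$ of a component of $q^{-1}(U)$. So isolating neighbourhoods for $q$ are isolating for $f$, and $f$ is discrete.

Let $\phi$ be one of the three maps, and let $U$ be an isolating neighbourhood of a point $z\notin\phi(B_\phi)$. Let $D$ be a component of $\phi^{-1}(U)$. By \eqref{eq:conn}, the sets $D\cap\phi^{-1}(V)$, for small $V\in\NN(z)$, form a neighbourhood basis at the point of $D$ over $z$. So $\phi$ is injective on one of them, and the covering induced by $\phi|_D$ over the regular points of $U$ has one sheet. An open map on a Hausdorff space that is injective over a dense set is injective. Hence $\phi|_D$ is a homeomorphism onto $U$ for every $D$, and $U$ misses $\phi(B_\phi)$.
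\end{proof}

\section{Existence of locally compact representations}\label{sec:lc}

\begin{Prop}\label{prop:lc}
Let $q\colon Y\to Z$ be a discrete completed normal covering, let $y\in Y$, and let $S$ be the stabilizer of $y$ in $\T(q)$. The following are equivalent:
\begin{itemize}
\item[(a)] $S$ is finite;
\item[(b)] $y$ has a compact neighbourhood;
\item[(c)] some neighbourhood of $y$ meets each fibre of $q$ in a finite set.
\end{itemize}
\end{Prop}

\begin{proof}
Let $U$ be an isolating neighbourhood of $q(y)$, and let $D$ be the component of $q^{-1}(U)$ containing $y$. Elements of $S$ preserve $D$, and all other deck transformations move $D$ off itself. Since $q$ is the orbit map of $\T(q)$, the restriction $q|_D\colon D\to U$ is the orbit map of $S$.

If $S$ is finite, this map is closed and its fibres have at most $\#S$ points. This gives (c). It also shows that $q|_D$ is proper, so the preimage of a compact neighbourhood of $q(y)$ gives (b).

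Conversely, assume (b) or (c), and take $U$ so small that $D$ lies in the given neighbourhood. Let $q'\colon Y'\to Z'$ be a regular part and $z'\in U\cap Z'$. The set $D\cap q^{-1}(z')$ is finite; in case (b) this is because $q^{-1}(z')$ is closed and discrete. The group $S$ acts freely on this nonempty set, so $S$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
Apply the equivalence of (b) and (c) at every point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainlc}]
Suppose $f$ is stably completed and has a finite local monodromy group at every point. By the proof of Theorem~\ref{thm:main}, its normalization $(Y,p,q)$ is a monodromy representation, and $q$ is discrete and has the same local monodromy groups as $f$. By Proposition~\ref{prop:key}, some point of each fibre of $q$ has finite stabilizer. The fibres are orbits, so all stabilizers are finite. By Proposition~\ref{prop:lc}, $Y$ is locally compact.

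Conversely, let $(Y,p,q)$ be a locally compact monodromy representation. Then $f$ is stably completed and $q$ is a discrete completed normal covering. By Propositions \ref{prop:key} and \ref{prop:lc}, the local monodromy groups of $q$ are finite. Their images under \eqref{eq:quot} are finite local monodromy groups of $f$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{A} M. Aaltonen, \emph{Monodromy representations of completed coverings}, Rev. Mat. Iberoam. \textbf{32} (2016), 533--570. Theorem numbers refer to arXiv:1406.6484.

\bibitem{AP} M. Aaltonen and P. Pankka, \emph{Local monodromy of branched covers and dimension of the branch set}, Ann. Acad. Sci. Fenn. Math. \textbf{42} (2017), 487--496.

\bibitem{BE} I. Berstein and A. L. Edmonds, \emph{The degree and branch set of a branched covering}, Invent. Math. \textbf{45} (1978), 213--220.

\bibitem{Br} L. Brunswic, \emph{On branched coverings of singular $(G,X)$-manifolds}, arXiv:2010.10610.

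\bibitem{E} A. L. Edmonds, \emph{Branched coverings and orbit maps}, Michigan Math. J. \textbf{23} (1976), 289--301.

\bibitem{F} R. H. Fox, \emph{Covering spaces with singularities}, A symposium in honor of S. Lefschetz, Princeton Univ. Press, 1957, 243--257.

\bibitem{H} A. Hatcher, \emph{Algebraic topology}, Cambridge Univ. Press, 2002.

\bibitem{Mi} J. Milnor, \emph{Topology from the differentiable viewpoint}, Univ. Press of Virginia, 1965.

\bibitem{M} J. M. Montesinos-Amilibia, \emph{Branched coverings after Fox}, Bol. Soc. Mat. Mexicana (3) \textbf{11} (2005), 19--64.

\end{thebibliography}

\end{document}
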